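\documentclass[reqno,10pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
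\newcommand{\bP}{\mathbf P}\newcommand{\bb}{\mathbf b}
\newcommand{\mom}{\mathbf m}\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Time-periodic solutions for sources of finite energy]
{Time-periodic solutions of the Boltzmann equation with soft potentials and sources of finite energy in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Boltzmann equation in $\R^3$ with $-3<\gamma<0$ and a time-periodic source. A unique small periodic solution exists, and is asymptotically stable, if the mass and energy supplied in one period are small and the uncollided particles obey a small pointwise bound. Neither derivatives nor Gaussian decay are assumed. For nonnegative sources of finite mass, finite energy and the pointwise bound are also necessary for a nonnegative solution with weak-$L^3$ decay in space. In this class the critical velocity tail of the source is $|v|^{-5}$, for every soft potential.
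\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
This paper concerns the equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F)+\cS,\qquad (t,x,v)\in\R\times\R^3\times\R^3,
\end{equation}
where the given source $\cS$ has period $T>0$ in $t$. The collision operator is
\begin{gather*}
Q(F,G)=Q^+(F,G)-\tfrac12(F\nu_G+G\nu_F),\qquad \nu_F(v)=\int_{\R^3}|v-u|^\gamma F(u)\,du,\\
Q^+(F,G)(v)=\int_{\R^3\times\mathbb S^2}|v-u|^\gamma\,\bb\Big(\sigma\cdot\frac{v-u}{|v-u|}\Big)F(v')G(u')\,d\sigma du,\\
v'=\frac{v+u}2+\frac{|v-u|}2\sigma,\qquad u'=\frac{v+u}2-\frac{|v-u|}2\sigma .
\end{gather*}
We assume $-3<\gamma<0$ and $0<\bb\le C$ almost everywhere, which is Grad's cutoff in the variable $\sigma$. Without loss of generality $\bb$ is even and $\int_{\mathbb S^2}\bb\,d\sigma=1$. Then $Q$ and $Q^+$ are symmetric.

Periodic solutions of \eqref{BE} were first constructed by Ukai \cite{U} and Ukai--Yang \cite{UY}, for hard potentials and, in three dimensions, under a zero-average condition on the source. Deguchi \cite{De} used the space $\dot B^{1/2}_{2,\infty}$, which contains $1/|x|$, for the periodic Navier--Stokes--Fourier system. As reported in \cite{DN,LLZZ}, Duan--Lei--Ni \cite{DLN} removed the zero-average condition in this framework. Periodic external forces are treated in \cite{DUYZ,DN,DNY}.

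The closest work is that of Lei--Liu--Zhang--Zhao \cite{LLZZ}, who obtained existence and stability for all $-3<\gamma<0$. They require $\mu^{-1/2}\cS$, with $\mu$ the Maxwellian, to be small in $\widetilde L^2_v(\dot B^{-3/2}_{2,\infty})$ and in weighted $H^N_{x,v}$ spaces with $N\ge5$. Thus the source has five derivatives and Gaussian decay in $v$. Polynomial tails have been studied for the initial value problem without a source: see Gualdani--Mischler--Mouhot \cite{GMM} for hard spheres on the torus with more than two moments, and Cao \cite{Cao} and Duan--Li--Liu \cite{DLL} for results covering soft potentials. For the forced problem we ask how rough the source may be and how many velocity moments it needs. We show that no smoothness is needed and that the exact number of moments is two.

\subsection{The perturbation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and write $F=\mu+f$, without the usual factor $\mu^{1/2}$. Put
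\[
D=\partial_t+v\cdot\nabla_x,\qquad \nu=\nu_\mu\sim\jb v^\gamma,\qquad \cK^+f=2Q^+(\mu,f),\qquad \cK f=\cK^+f-\mu\nu_f .
\]
Then \eqref{BE} becomes
\begin{equation}\label{feq}
(D+\nu-\cK)f=Q(f,f)+\cS .
\end{equation}
Equations are understood in distributions, or equivalently along almost every characteristic. A bounded solution of $(D+\nu)f=q$ on the whole time axis is given by
\[
\cT q(t,x,v)=\int_0^\infty e^{-\nu(v)\tau}q(t-\tau,x-\tau v,v)\,d\tau .
\]
In particular, $\cT\cS$ describes the injected particles that have not yet collided. We shall use the weak formulation
\begin{equation}\label{weak}
\begin{gathered}
\int Q(F,G)\psi\,dv=\frac12\iint|v-u|^\gamma F(v)G(u)W_\psi(v,u)\,dudv,\\
W_\psi(v,u)=\int_{\mathbb S^2}\bb\,\{\psi(v')+\psi(u')-\psi(v)-\psi(u)\}\,d\sigma .
\end{gathered}
\end{equation}
The operator $\cL=\nu-K$, where $K=\mu^{-1/2}\cK\mu^{1/2}$, is bounded and self-adjoint on $L^2_v$. Its null space is $\mathcal N=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$. If $\bP$ is the orthogonal projection onto $\mathcal N$ and $\bP^\perp=\mathbf I-\bP$, then by \cite{Guo}
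\begin{equation}\label{coer}
\langle\cL\varphi,\varphi\rangle\gtrsim|\bP^\perp\varphi|_\nu^2,\qquad |\varphi|_\nu:=\|\nu^{1/2}\varphi\|_{L^2_v}.
\end{equation}
Strict positivity of $\bb$ is used only through \eqref{coer}.

\subsection{Main results}
For a space $E$ of functions of $x$, set
\[
|f|_E(v)=\sup_t\|f(t,\cdot,v)\|_E,\qquad \|f\|_{n,E}=\sup_v\jb v^n|f|_E(v),\qquad \|f\|_n=\|f\|_{n,L^\infty}.
\]
Fix $\ell>5$ throughout. Solutions are measured by
\[
\|f\|_{\cX}=\|f\|_\ell+\big\||f|_{L^{3,\infty}}\big\|_{L^1_v\cap L^3_v}.
\]
The first term makes the energy density finite, and the second allows the spatial decay $1/|x|$.

For $s<3/2$, $B^s$ denotes the space of bounded functions of $x$ with low frequencies in $\dot B^s_{2,\infty}$ and high frequencies in $L^2$; see Section \ref{notation}. It carries no smoothness. With $\mom q=\int(1,v,|v|^2)q\,dv$, sources are measured by
\begin{align*}
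\|\cS\|_{\cZ_1}&=\Big(1+\frac1T\Big)\int_0^T\!\!\iint\jb v^2|\cS|\,dxdvdt+\|\cT\cS\|_\ell,\\
\|\cS\|_{\cZ_2}&=\|\nu^{-1}\cS\|_{\ell+1,B^{-1/2}}+\sup_t\|\mom\cS(t)\|_{B^{-3/2}} .
\end{align*}
The main class is $\cZ_1$. The class $\cZ_2$ admits sources that are not integrable in $x$.

\begin{theorem}\label{T1}
Let $-3<\gamma<0$ and $\ell>5$. There are $\epsilon_0,\delta_0,C>0$, independent of $T$, with the following property. If $\cS=\cS_1+\cS_2$, both terms are $T$-periodic, and
\[
\epsilon:=\|\cS_1\|_{\cZ_1}+\|\cS_2\|_{\cZ_2}\le\epsilon_0,
\]
then \eqref{BE} has a $T$-periodic solution $F^{per}=\mu+f^{per}$ with $\|f^{per}\|_\cX\le C\epsilon$. It is the only solution on $\R$, periodic or not, with $\|F-\mu\|_\cX\le\delta_0$. If $\cS\ge0$, then $F^{per}\ge0$.
\end{theorem}

For stability, note that $F^{per}+\tilde f$ solves \eqref{BE} for $t>0$ exactly when
\begin{equation}\label{pert}
D\tilde f=2Q(F^{per},\tilde f)+Q(\tilde f,\tilde f).
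\end{equation}

\begin{theorem}\label{T2}
Let $-\frac32<s_0\le\frac12$ and $\max\{s_0,0\}\le s<\min\{\frac32,s_0+2\}$. If $\epsilon$ and $\delta:=\|\nu^{-1}f_0\|_{\ell+1,B^{s_0}}$ are small enough, depending on $s_0$ and $s$, then \eqref{pert} has a global solution with $\tilde f(0)=f_0$, and
\[
\sup_{x,v}\jb v^\ell|\tilde f(t,x,v)|+\int_{\R^3}\|\tilde f(t,\cdot,v)\|_{B^s}\,dv\lesssim\delta\,(1+t)^{-\frac{s-s_0}2}.
\]
It is unique among solutions for which $\jb v^\ell\tilde f$ is bounded on bounded time intervals.
\end{theorem}

The third result is a converse of Theorem \ref{T1}. It needs no smallness.

\begin{theorem}\label{T3}
Let $\cS\ge0$ be locally integrable and $T$-periodic. Suppose that \eqref{BE} has a $T$-periodic solution $F=\mu+f\ge0$ with $\|f\|_\cX\le A$. Then $\|\cT\cS\|_\ell\le C_A\|f\|_\cX$ and
\begin{equation}\label{nec}
\frac1T\int_0^T\!\!\iint|v|^2\cS\,dxdvdt\le\frac5T\int_0^T\!\!\iint\cS\,dxdvdt+C_A\|f\|_\cX .
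\end{equation}
\end{theorem}

Hence, for fixed $T$, a nonnegative source of small mass sustains a nonnegative periodic solution close to $\mu$ in $\cX$ if and only if it is small in $\cZ_1$. For power tails this reads as follows.

\begin{corollary}\label{C1}
Let $\cS=\varepsilon\,\varsigma(t,x)\jb v^{-n}$, where $\varsigma\not\equiv0$ is $T$-periodic and $0\le\varsigma\le\jb x^{-4}$. If $n>5$ and $\varepsilon>0$ is small, there is a nonnegative $T$-periodic solution with $F-\mu\in\cX$ for $\ell=6$. If $n\le5$, there is none, for any $\varepsilon>0$ and any $\ell>5$.
\end{corollary}

\begin{remark}\
\begin{itemize}
\item[1)] The sources of \cite[Theorem 1.1]{LLZZ} are small in $\cZ_2$, for any fixed $\ell$. Indeed, for them $\mom\cS$ is small in $B^{-3/2}$, and $U=\jb v^{\ell+1-\gamma}\cS$ is small in $H^5(\R^6)\subset L^\infty$ and in $\widetilde L^2_v(\dot B^{-3/2}_{2,\infty})$, uniformly in $t$. For $j\le0$,
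\[
\sup_v\|\Delta_jU\|_{L^2_x}\lesssim\|\Delta_jU\|_{H^2_vL^2_x}\lesssim\|\Delta_jU\|_{L^2}^{3/5}\|U\|_{H^5}^{2/5},
\]
which is at most a small multiple of $2^{9j/10}\le2^{j/2}$. We do not assert the Sobolev bounds of \cite{LLZZ}, since our sources have no derivatives.
\item[2)] The rates in Theorem \ref{T2} are those of the heat equation. The choice $s_0=\frac12$, $s=1$ gives the rate $(1+t)^{-1/4}$ of \cite[Theorem 1.2]{LLZZ}. For the same $s_0$, the uniform norm decays with any prescribed exponent below $\frac12$. Our argument covers exponents below $1$ only.
\item[3)] Theorem \ref{T3} concerns the class $\cX$. We do not decide whether a source of infinite energy can sustain a solution with slower spatial decay.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof}
In place of Serrin's method, used in \cite{DN,LLZZ}, we solve a fixed point problem on the whole time axis, as in \cite{U}. We write $f=g+h$, where $g$ has a heavy tail but is integrable in $x$, and $h$ has a lighter tail and lies in $B^{1/2}$. Decompositions of this kind go back to Caflisch \cite{Caf}; see also \cite{GMM,DLL}. The Besov index is taken from \cite{De}, and the use of $L^{3,\infty}$ follows Yamazaki \cite{Y}.

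\noindent$\bullet$ \textit{An endpoint weight.}
Collisions dissipate moments of order above two, by Povzner's inequality \cite{Pov}, but they conserve energy. We use the weight $2\jb v^2-\jb v^m$ with $m<2$. It is comparable to the energy and still dissipates $\nu\jb v^m$. The loss from $2$ to $m$ is recovered in the quadratic terms by H\"older's inequality in $x$.

\noindent$\bullet$ \textit{Linear estimates without loss of weight.}
The $L^2_v$ semigroup, which loses weights, is applied only to Gaussian or compactly supported functions of $v$. Pointwise bounds in $v$ are then recovered from the equation. This is why no derivative is needed.

\noindent$\bullet$ \textit{A one-sided heat balance.}
For Theorem \ref{T3} we test the equation with $|v|^2-5$, cut off in $x$ and $v$ and corrected by the Chapman--Enskog heat flux function. The energy flux of $F$ may be infinite. However, the velocity cutoff produces a collision term of good sign, and this term absorbs the errors due to fast particles.

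\subsection{Notation}\label{notation}
\begin{itemize}
\item $\jb v=(1+|v|^2)^{1/2}$, $f_\pm=\max\{\pm f,0\}$, $|\cdot|_2=\|\cdot\|_{L^2_v}$ and $\omega_\alpha(t)=(1+|t|)^\alpha$. Suprema are essential suprema. The constants $c,C>0$ may change from line to line.
\item Let $\chi$ be smooth and radial, with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$ in $x$. Put $\Delta_j=S_j-S_{j-1}$ for $j<0$, and $\Delta_0=\mathbf I-S_{-1}$. The space $B^s$ consists of the $\phi$ such that $S_j\phi\to0$ uniformly as $j\to-\infty$ and
\[
\|\phi\|_{B^s}=\|\phi\|_{L^\infty}+\sup_{j\le0}2^{js}\|\Delta_j\phi\|_{L^2}<\infty .
\]
Thus $B^s\subset B^{s'}$ for $s\le s'$.
\item $E$ stands for $L^p$, $L^{p,\infty}$ with $p>1$ (equipped with a true norm), $B^s$, or an intersection of these. Such norms are translation invariant and satisfy Minkowski's integral inequality.
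\item For an integral operator $\mathcal C$ in $v$, $\mathcal C^*$ is its transpose, and $|\mathcal C|$ is the operator whose kernel is the modulus of the kernel of $\mathcal C$.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{S2} contains preliminary inequalities. Sections \ref{S3} and \ref{S4} give the estimates for $g$ and for $h$. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorem \ref{T3} and Corollary \ref{C1} in Section \ref{S6}. The collision estimates are proved in the Appendix, independently of the other sections.

\section{Preliminaries}\label{S2}

\subsection{Basic properties of the spaces $B^s$}
Young's inequality, in its strong and weak forms, gives
\begin{equation}\label{emb}
L^1\cap L^\infty\subset B^{-3/2},\qquad L^{3/2,\infty}\cap L^\infty\subset B^{-1/2},\qquad L^2\cap L^\infty\subset B^0 .
\end{equation}
Let $2<p<\infty$ and $s=\frac32-\frac3p$. If $\|\phi\|_{B^s}\le1$, then $\|S_j\phi\|_{L^\infty}\lesssim2^{3j/p}$ and $\|\phi-S_j\phi\|_{L^2}\lesssim2^{-js}$ for $j<0$. Chebyshev's inequality yields $B^s\subset L^{p,\infty}$. In particular $B^{1/2}\subset L^{3,\infty}$, and each $B^s$ embeds in $L^r$ for all large $r<\infty$.

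\begin{lemma}\label{prod}
For $\frac12\le s<\frac32$ we have $\|\phi\psi\|_{B^{s-1}}\lesssim\|\phi\|_{B^{1/2}}\|\psi\|_{B^s}$.
\end{lemma}

\begin{proof}
Normalize both norms to $1$ and write $\phi\psi=S_{-1}\phi\,S_{-1}\psi+\Delta_0\phi\,\psi+S_{-1}\phi\,\Delta_0\psi$. The first term has spectrum in $\{|\xi|\le2\}$. It is controlled by the product law $\dot B^{s_1}_{2,\infty}\cdot\dot B^{s_2}_{2,\infty}\subset\dot B^{s_1+s_2-3/2}_{2,\infty}$, valid for $s_1,s_2<\frac32$ and $s_1+s_2>0$ \cite[Theorems 2.47 and 2.52]{BCD}.

The other two terms are bounded in $L^2\cap L^\infty$. For $j\le-4$ we have $\Delta_j(\Delta_0\phi\,\psi)=\Delta_j(\Delta_0\phi\,(\psi-S_{-4}\psi))$, and the last product is bounded in $L^1$. So the $L^2$ norm of this block is $\lesssim2^{3j/2}\le2^{j(1-s)}$. The third term is treated in the same way.
\end{proof}

\subsection{Some elementary inequalities}
For $-3<\gamma'<0$ and $n>3$ one has $\int|v-u|^{\gamma'}\jb u^{-n}du\lesssim\jb v^{\gamma'}$. Fix $\theta\in(0,1)$ so small that $\gamma/(1-\theta)>-3$ and $\ell-2/(1-\theta)>3$. H\"older's inequality then gives, for $\Phi\ge0$,
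\begin{equation}\label{hold}
\int|v-u|^\gamma\jb u^2\,\Phi(u)^\theta\jb u^{-\ell(1-\theta)}\,du\lesssim\|\Phi\|_{L^1}^\theta\,\nu(v).
\end{equation}
Suppose that $\|\phi\psi\|_E\lesssim\|\phi\|_{E_1}\|\psi\|_{E_2}$. By Lemma \ref{asy}(i) and Minkowski's inequality, for $n>3$,
\begin{equation}\label{Q}
\|\nu^{-1}Q(f,g)\|_{n,E}\lesssim\|f\|_{n,E_1}\|g\|_{n,E_2},\qquad\|\nu^{-1}\cK f\|_{n,E}\lesssim\|f\|_{n,E}.
\end{equation}
Finally, for $0\le\alpha<1$ and uniformly in $\lambda>0$,
\begin{equation}\label{conv}
\int_0^\infty\lambda(1+\lambda\tau)^{-2}|t-\tau|^{-\alpha}\,d\tau\lesssim(\lambda^{-1}+|t|)^{-\alpha}.
\end{equation}
By scaling we may take $\lambda=1$. The integral is then bounded. For $|t|\ge1$, the regions $|t-\tau|\ge|t|/2$ and $|t-\tau|<|t|/2$ contribute $O(|t|^{-\alpha})$ and $O(|t|^{-1-\alpha})$.

\subsection{Time decay of the linearized semigroup}
Let $\cL_\xi=\cL+iv\cdot\xi$ and $\lambda_\xi=|\xi|^2/\jb\xi^2$. The next lemma combines two known tools, the interaction functional \cite{Kaw,Duan} and the exchange of weights for decay \cite{SG}.

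\begin{lemma}\label{semi}
For each $n\ge0$ there is $n'$ such that
\begin{equation}\label{sg1}
|\jb v^ne^{-t\cL_\xi}\varphi|_2\lesssim(1+\lambda_\xi t)^{-4}|\jb v^{n'}\varphi|_2 .
\end{equation}
Moreover, there is $n_0$ such that, if $\bP\varphi=0$,
\begin{equation}\label{sg2}
|e^{-t\cL_\xi}\varphi|_2\lesssim\big\{(1+t)^{-2}+|\xi|(1+\lambda_\xi t)^{-2}\big\}|\jb v^{n_0}\varphi|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By rotation invariance take $\xi=|\xi|e_1$. Let $\varphi(t)$ denote the solution, and put $\bP\varphi=\{a+b\cdot v+c(|v|^2-3)\}\mu^{1/2}$ and $Z=|\bP^\perp\varphi|_\nu$. The moments $\Theta_j=\langle\varphi,\bP^\perp(v_1v_j\mu^{1/2})\rangle$, $1\le j\le3$, and $\Theta_0=\langle\varphi,v_1(|v|^2-5)\mu^{1/2}\rangle$ are $O(Z)$. Taking moments of the equation gives
\begin{gather*}
\dot a=-i|\xi|b_1,\qquad\dot b=-i|\xi|(a+2c)e_1+O(|\xi|Z),\qquad\dot c=-\tfrac i3|\xi|b_1+O(|\xi|Z),\\
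\dot\Theta_j=-i\kappa_j|\xi|b_j+O(\jb\xi Z),\qquad\dot\Theta_0=-10i|\xi|c+O(\jb\xi Z),
\end{gather*}
with $\kappa_1=\frac43$ and $\kappa_2=\kappa_3=1$. For small $\eta>0$, the quantity $I=\mathrm{Im}(\sum_{j=1}^3\Theta_j\bar b_j+\Theta_0\bar c+\eta b_1\bar a)$ therefore satisfies $|\xi|\dot I+c_0|\xi|^2|\bP\varphi|_2^2\lesssim\jb\xi^2Z^2$ with $c_0>0$. By \eqref{coer}, for small $\eta'>0$ the functional $\cE_0=|\varphi|_2^2+\eta'|\xi|\jb\xi^{-2}I\sim|\varphi|_2^2$ obeys
\[
-\dot\cE_0\gtrsim Z^2+\lambda_\xi|\bP\varphi|_2^2 .
\]

Let $w=\nu^{-i/2}$ for an integer $i\ge1$. Lemma \ref{ker} and Schur's test give $|\langle w^2K\phi,\phi\rangle|\lesssim|\jb v^{-1/2}w\phi|_\nu^2$. Hence $\mathrm{Re}\langle w^2\cL\phi,\phi\rangle\ge\frac12|w\phi|_\nu^2-C|\phi|_\nu^2$. For $|\xi|\ge1$ we apply this to $\phi=\varphi$. For $|\xi|<1$ we apply it to $\phi=\bP^\perp\varphi$, for which
\[
(\partial_t+\cL_\xi)\phi=\bP(\cL_\xi\varphi)-\cL_\xi\bP\varphi
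\]
is $O(|\xi||\varphi|_\nu)$ in every polynomially weighted $L^2_v$ norm. In both cases, for small $\eta_i>0$,
\[
\cE_i:=\cE_0+\eta_i|w\phi|_2^2\sim|\nu^{-i/2}\varphi|_2^2,\qquad-\dot\cE_i\gtrsim\lambda_\xi\cE_{i-1}.
\]
All the $\cE_i$ are nonincreasing, so $(1+\lambda_\xi t)\cE_{i-1}(t)\lesssim\cE_i(0)$. Iterating this on eight intervals of length $t/8$ proves \eqref{sg1}.

If $\xi=0$ and $\bP\varphi=0$, the same argument works with $1$ in place of $\lambda_\xi$. Now \eqref{sg2} follows from
\[
e^{-t\cL_\xi}\varphi=e^{-t\cL}\varphi-\int_0^te^{-(t-\tau)\cL_\xi}(\cL_\xi-\cL)e^{-\tau\cL}\varphi\,d\tau
\]
and the inequality $1+\lambda_\xi t\le(1+\lambda_\xi(t-\tau))(1+\tau)$.
\end{proof}

\section{$L^1_x\cap L^\infty_x$ estimates with the energy weight}\label{S3}

Let $k(v,u)$ be the kernel of $\cK$. For $M\ge1$, let $\cA$ be the operator with kernel
\[
k(v,u)\one_{\{|v|\le M,\ |u|\le M,\ |v-u|\ge1/M\}},
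\]
and put $\cB=\cK-\cA$. By Lemma \ref{ker},
\begin{equation}\label{A}
|\cA f(v)|\le C_M\one_{|v|\le M}\int_{|u|\le M}|f(u)|\,du .
\end{equation}

\begin{lemma}\label{split}
Let $w=\mu^{1/2}$, or $w=\jb v^{-n}$ with $n>5$. Let $n'>2$, $1\le m<2$ and $\psi_m=2\jb v^2-\jb v^m$. There is $\kappa\in(0,\frac12]$ such that, for all large $M$,
\[
|\cB|w\le(1-\kappa)\nu w,\qquad|\cB|^*\jb\cdot^{n'}\le(1-\kappa)\nu\jb v^{n'},\qquad|\cB|^*\psi_m\le\nu\psi_m-\kappa\nu\jb v^m .
\]
\end{lemma}

\begin{proof}
We first check the inequalities for $|v|\ge M_0$, with $M_0$ large and $|\cK|$ in place of $|\cB|$. For $w=\mu^{1/2}$ use Lemma \ref{ker}. In the other cases the term $\mu\nu_f$ of $\cK$ is of lower order, and Lemma \ref{asy} applies to $\cK^+$. The first two inequalities hold because $\Lambda(n-\gamma-3)<1$ and $\Lambda(n')<1$. The third holds because $\Lambda(m)>1$ and
\[
|\cK|^*\psi_m\le\nu\psi_m-(\Lambda(m)-1+o(1))\nu\jb v^m+C\nu .
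\]
On $\{|v|\le M_0\}$ the right-hand sides in the lemma are bounded below. The left-hand sides tend to zero uniformly there as $M\to\infty$, by the two bounds of Lemma \ref{ker}.
\end{proof}

Each argument below uses finitely many weights, and $M$ is taken large enough for all of them. By Lemma \ref{split}, $\cT\cB$ is a strict contraction for $\|\cdot\|_{n,E}$, $n>5$, and for $\sup|\mu^{-1/2}\,\cdot\,|$. We put
\[
\cR=\sum_{i\ge0}(\cT\cB)^i,\qquad[g]_m=\int\nu\jb v^m|g|_{L^1}(v)\,dv .
\]
Thus $g=\cR\cT q$ is the unique solution of $(D+\nu-\cB)g=q$ with $\|g\|_n<\infty$.

\begin{lemma}\label{res}
Let $n>5$, $1\le m<2$ and $0\le\alpha<1$. For large $M$,
\begin{gather}
\|\cR g\|_{n,E}\lesssim\|g\|_{n,E},\qquad[\cR g]_m\lesssim[g]_2,\label{R0}\\
\|\omega_\alpha\cR\cT q\|_{n,E}\lesssim\|\omega_\alpha\nu^{-1}q\|_{n,E},\qquad[\omega_\alpha\cR\cT q]_m\lesssim[\omega_\alpha\nu^{-1}q]_2 .\label{R1}
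\end{gather}
\end{lemma}

\begin{proof}
Let $\mathsf P=\nu^{-1}|\cB|$ and $\mathsf G=\sum_{i\ge0}\mathsf P^i$, acting on functions $\Phi(v)\ge0$. Then $|\cR g|_E\le\mathsf G|g|_E$. By Lemma \ref{split}, $\mathsf G$ is bounded for the norms $\sup\jb v^n\Phi$, $n>5$, and $\int\nu\jb v^{n'}\Phi$, $n'>2$. The same lemma gives
\[
\kappa\int\nu\jb v^m\mathsf P^i\Phi\,dv\le\int\nu\psi_m\mathsf P^i\Phi\,dv-\int\nu\psi_m\mathsf P^{i+1}\Phi\,dv .
\]
Summing over $i$, we get $\int\nu\jb v^m\mathsf G\Phi\lesssim\int\nu\jb v^2\Phi$. This proves \eqref{R0}, and \eqref{R1} for $\alpha=0$.

For $\alpha>0$ put $g_i=(\cT\cB)^i\cT q$, $U_i=|\omega_\alpha g_i|_E$, $V_i=|g_i|_E$ and $\Phi=|\omega_\alpha\nu^{-1}q|_E$. By \eqref{conv} with $\lambda=\nu(v)$, we have $U_0\lesssim\Phi$ and $V_0\lesssim\nu^\alpha\Phi$. Since $\omega_\alpha(t)\le\omega_\alpha(t-\tau)+\tau^\alpha$,
\[
V_{i+1}\le\mathsf PV_i,\qquad U_{i+1}\le\mathsf PU_i+\nu^{-\alpha}\mathsf PV_i .
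\]
Hence $\sum_iU_i\lesssim\mathsf G(\nu^{-\alpha}\mathsf G(\nu^\alpha\Phi))$. The bounds for $\mathsf G$ with the exponents $n-\alpha\gamma>5$ and $2-\alpha\gamma>2$ show that $\nu^{-\alpha}\mathsf G\nu^\alpha$ is bounded for $\sup\jb v^n\Phi$ and for $\int\nu\jb v^2\Phi$. This gives \eqref{R1}.
\end{proof}

Define $\|g\|_\cG=\|g\|_\ell+[g]_m$. From $|g|_{L^3}^3\le|g|_{L^1}|g|_{L^\infty}^2$ we get $\int\jb v^7|g|_{L^3}^3dv\lesssim\|g\|_\cG^3$. H\"older's inequality and the embedding $B^{1/2}\subset L^{3,\infty}$ then give
\begin{equation}\label{toX}
\|g\|_\cX\lesssim\|g\|_\cG,\qquad\|h\|_\cX\lesssim\|h\|_{\ell+1,B^{1/2}} .
\end{equation}
For $4\le r<\infty$ let $\|f\|_{(r)}=\|f\|_\ell+\int|f|_{L^r}dv$. Clearly $\|f\|_{(r)}\lesssim\|f\|_\cX$. The next lemma recovers the weight lost in Lemma \ref{res}.

\begin{lemma}\label{bil}
For each $4\le r<\infty$ there is $m\in[1,2)$ such that
\[
\|\nu^{-1}Q(f,g)\|_\ell+[\nu^{-1}Q(f,g)]_2\lesssim\|f\|_{(r)}\|g\|_\cG .
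\]
\end{lemma}

\begin{proof}
The first term is covered by \eqref{Q}. Let $p=r/\theta$, with $\theta$ as in \eqref{hold}, and let $p'$ be its conjugate exponent. Choose $m$ with $(2-m)(p-1)\le\ell-5$. H\"older's inequality in $x$, the pre-post collisional change of variables and $\jb{v'}\le\jb v\jb u$ give
\[
[\nu^{-1}Q(f,g)]_2\lesssim\iint|v-u|^\gamma\jb u^2\jb v^2|f|_{L^p}(u)\,|g|_{L^{p'}}(v)\,dudv .
\]
Since $|f|_{L^p}\le|f|_{L^r}^\theta|f|_{L^\infty}^{1-\theta}$, inequality \eqref{hold} bounds this by $C\|f\|_{(r)}\int\nu\jb v^2|g|_{L^{p'}}dv$. Finally $|g|_{L^{p'}}\le|g|_{L^1}^{1/p'}|g|_{L^\infty}^{1/p}$, so
\[
\int\nu\jb v^2|g|_{L^{p'}}dv\le[g]_m^{1/p'}\|g\|_\ell^{1/p}\Big(\int\nu\jb v^{2+(2-m)(p-1)-\ell}dv\Big)^{1/p}.
\]
The last integrand is $O(\jb v^{\gamma-3})$, which is integrable.
\end{proof}

\section{$B^s$ estimates for the linearized equation}\label{S4}

We now study, on the whole time axis, the equation
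\begin{equation}\label{lin}
(D+\nu-\cK)h=q .
\end{equation}

\begin{lemma}\label{liou}
Let $h$ solve \eqref{lin} with $q=0$. Suppose that $\|h\|_\ell<\infty$ and that, for some $r<\infty$, $h(t,\cdot,v)\in L^r$ for almost all $(t,v)$. Then $h=0$.
\end{lemma}

\begin{proof}
We have $h=\cR\cT\cA h$, so $\varphi=\mu^{-1/2}h$ is bounded. Also $\varphi=\cT K\varphi$, and $\cT K$ gains a factor $\jb v^{-1}$ by Lemma \ref{ker}. Hence $\|\varphi\|_n<\infty$ for every $n$.

Fix $j\le0$ and $R\ge2^{2-j}$. For a Schwartz function $\eta$ with spectrum in the unit ball, put $\eta_R(x)=\eta(x/R)$. The function $\eta_R\Delta_j\varphi$ has spectrum in $\{|\xi|\ge2^{j-2}\}$, and its weighted $L^2_{x,v}$ norms are bounded in time. It solves
\[
(D+\cL)(\eta_R\Delta_j\varphi)=R^{-1}v\cdot(\nabla\eta)_R\Delta_j\varphi .
\]
Duhamel's formula from $t=-\infty$ and \eqref{sg1} give
\[
\sup_t\|\jb v^n\eta_R\Delta_j\varphi\|_{L^2_{x,v}}\le C_{j,n}R^{-1}\sup_t\|\jb v^{n'+1}(\nabla\eta)_R\Delta_j\varphi\|_{L^2_{x,v}} .
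\]
Applying this twice, we get $\sup_t\|\eta_R\Delta_j\varphi\|_{L^2_{x,v}}=O(R^{-2}R^{3/2})$. Take $\eta(0)=1$ and let $R\to\infty$. Then $\Delta_jh=0$ for all $j\le0$. So $h$ is constant in $x$, and therefore zero.
\end{proof}

\begin{proposition}\label{W}
Let $\frac12\le s<\frac32$, $0\le\alpha<1$ and $0\le d\le\min\{\alpha,\frac12\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $N:=\|\omega_\alpha\nu^{-1}q\|_{\ell+1,B^{s-1}}+\sup_t\omega_\alpha\|\mom q\|_{B^{s-2}}<\infty$;
\item[(b)] $q=0$ for $t\notin[0,1]$, and $N:=\|\nu^{-1}q\|_{\ell+1,B^{s-2\alpha}}<\infty$.
\end{itemize}
Then \eqref{lin} has a unique solution $h=\cW q$ in the class of Lemma \ref{liou}, and
\begin{equation}\label{West}
\|\omega_{\alpha-d}\cW q\|_{\ell+1,B^{s-2d}}\lesssim N .
\end{equation}
If $q$ vanishes for $t<0$, so does $\cW q$.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{liou}. We may assume that $N=1$ and that $q=0$ for $t<t_0$, provided the constants do not depend on $t_0$. Indeed, the general case then follows by truncating $q$ and taking a weak-$*$ limit in $L^\infty$ as $t_0\to-\infty$. The equation and the bounds on $h$, $\Delta_jh$ and $S_jh$ pass to this limit.

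\emph{Step 1: the $L^2_{x,v}$ estimate.}
Put $g=\cR\cT q$, and let $\varphi$ solve
\begin{equation}\label{phi}
(D+\cL)\varphi=\mu^{-1/2}\cA g,\qquad\varphi=0\ \text{ for }t<t_0 .
\end{equation}
By Lemma \ref{ker}, $K$ is bounded for $\|\cdot\|_{2,B^s}$. So $\varphi$ exists, and this norm of $\varphi$ is finite on bounded time intervals. The function $h=g+\mu^{1/2}\varphi$ solves \eqref{lin}.

Let $\{p_i\mu^{1/2}\}$ be an orthonormal basis of $\mathcal N$, and put $\Pi g=\sum_i(\int p_ig\,dv)p_i\mu^{1/2}$. The conservation laws give $\Pi(\nu-\cK)g=0$, whence $\partial_t\Pi g+\Pi(v\cdot\nabla_xg)+\Pi\cA g=\Pi q$. Adding this to \eqref{phi}, we obtain
\begin{equation}\label{phi1}
(D+\cL)(\varphi+\Pi g)=\bP^\perp(\mu^{-1/2}\cA g)+\{v\cdot\nabla_x\Pi g-\Pi(v\cdot\nabla_xg)\}+\Pi q .
\end{equation}
Let $G_j(t)=\sup_v\jb v^{\ell+1}\|\Delta_jg(t,\cdot,v)\|_{L^2}$ and $m_j(t)=\|\Delta_j\mom q(t)\|_{L^2}$. For $j<0$, apply $\Delta_j$ to the three terms on the right of \eqref{phi1}. In any polynomially weighted $L^2_{x,v}$ norm the results are $O(G_j)$, $O(2^jG_j)$ and $O(m_j)$. For the second term we used $\ell+1>6$.

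We apply \eqref{sg2} to the first term and \eqref{sg1} to the others. With $\vartheta_j(\tau)=4^j(1+4^j\tau)^{-2}\one_{\tau>0}$, this gives
\begin{equation}\label{block}
Y_j(t):=G_j(t)+\|\Delta_j\varphi(t)\|_{L^2_{x,v}}\lesssim G_j+\vartheta_0*G_j+2^{-j}\vartheta_j*G_j+4^{-j}\vartheta_j*m_j .
\end{equation}
For $j=0$, \eqref{block} follows directly from \eqref{phi} and \eqref{sg1}.

In case (a), \eqref{R1} gives $G_j\lesssim2^{j(1-s)}\omega_\alpha^{-1}$, while $m_j\le2^{j(2-s)}\omega_\alpha^{-1}$. By \eqref{conv},
\begin{equation}\label{Yj}
Y_j\lesssim2^{j(1-s)}\omega_\alpha^{-1}+2^{-js}(4^{-j}+|t|)^{-\alpha}\lesssim2^{-j(s-2d)}\omega_{\alpha-d}^{-1} .
\end{equation}
In case (b), put $\alpha_1=\max\{\alpha,\frac12\}$. Then $G_j\lesssim2^{-j(s-2\alpha)}\omega_{\alpha_1}^{-1}$ and $m_j\lesssim2^{-j(s-2\alpha)}\one_{[0,1]}$. Therefore
\[
Y_j\lesssim2^{-j(s-2\alpha)}\big\{\omega_{\alpha_1}^{-1}+2^{j(2\alpha_1-1)}(1+4^j|t|)^{-\alpha_1}+(1+4^j|t|)^{-2}\big\}\lesssim2^{-js}(4^{-j}+|t|)^{-\alpha},
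\]
and \eqref{Yj} holds again.

\emph{Step 2: the supremum in $v$.}
Put $\omega=\omega_{\alpha-d}$ and $\cU=\cR\cT\cA$. Since $(D+\nu-\cB)(h-g)=\cA h$, we have $h=g+\cU h$. By \eqref{A}, $\|\Delta_j\cA h(t,\cdot,v)\|_{L^2}\lesssim\one_{|v|\le M}Y_j(t)$. So \eqref{R1} and \eqref{Yj} give
\begin{equation}\label{blockv}
\|\omega\Delta_jh\|_{\ell+1,L^2}\lesssim2^{-j(s-2d)},\qquad j\le0 .
\end{equation}

\emph{Step 3: the supremum in $x$.}
Bernstein's inequality and \eqref{blockv} bound $\|\omega S_{-1}h\|_{\ell+1}$. For $\Delta_0h$ we iterate Duhamel's formula, as in the $L^2$--$L^\infty$ method \cite{Guo10}. Choose an even integer $p\ge4$ with $\gamma_0p'>-3$, where $\gamma_0$ is as in Lemma \ref{ker}. Let $\mathcal C\in\{\cA,\cB\}$ and $H=\int_{|u|\le M}|\phi|\,du$. By \eqref{A} and Lemma \ref{ker},
\[
|\mathcal C\cT\cA\phi(t,x,v)|\lesssim\mu^{1/2}(v)\int_0^\infty e^{-c\tau}\int_{|u|\le M}|v-u|^{\gamma_0}H(t-\tau,x-\tau u)\,dud\tau .
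\]
The inner integral is a convolution in $x$ whose kernel has $L^{p'}$ norm $O(\tau^{-3/p})$, uniformly in $v$. Since $\cR=\mathbf I+\cR\cT\cB$, we have
\[
\cU^2=\cR\cT(\cA\cT\cA)+\cU\cR\cT(\cB\cT\cA).
\]
Young's inequality and \eqref{R1} now give $\|\omega\cU^2\phi\|_{\ell+1,L^{r_1}}\lesssim\|\omega\phi\|_{\ell+1,L^r}$ whenever $\frac1{r_1}=\frac1r-\frac1p\ge0$. Thus $\cU^p$ leads from $L^2$ to $L^\infty$. In the identity
\[
\Delta_0h=\sum_{i=0}^{p-1}\cU^i\Delta_0g+\cU^p\Delta_0h,
\]
we bound the sum by \eqref{R1} and the last term by \eqref{blockv}. Hence $\|\omega\Delta_0h\|_{\ell+1}\lesssim1$, and \eqref{West} is proved.
\end{proof}

\section{Existence and stability of the periodic solution}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix any $r\ge4$, take $m$ from Lemma \ref{bil}, and let $M$ be large.

\emph{Existence.}
For a $T$-periodic function $y\ge0$,
\[
\nu\int_0^\infty e^{-\nu\tau}y(t-\tau)\,d\tau\le\frac{\nu}{1-e^{-\nu T}}\int_0^Ty\,d\tau\le\Big(\nu+\frac1T\Big)\int_0^Ty\,d\tau .
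\]
Taking $y=\|\cS_1(t,\cdot,v)\|_{L^1}$, we get $[\cT\cS_1]_2\lesssim\|\cS_1\|_{\cZ_1}$. So $\|\cR\cT\cS_1\|_\cG\lesssim\epsilon$ by \eqref{R0}. Consider the system
\begin{equation}\label{sys}
g=\cR\cT\{\cS_1+Q(g+2h,g)\},\qquad h=\cW\{\cS_2+\cA g+Q(h,h)\},
\end{equation}
with the norm $\|g\|_\cG+\|h\|_{\ell+1,B^{1/2}}$. For any solution, $f=g+h$ solves \eqref{feq}. Lemmas \ref{res} and \ref{bil} give
\begin{equation}\label{e1}
\|\cR\cT Q(f,g)\|_\cG\lesssim\|f\|_\cX\|g\|_\cG .
\end{equation}
Next apply Proposition \ref{W}(a) with $s=\frac12$ and $\alpha=0$. Using \eqref{A} and \eqref{emb} for $\cA g$, and Lemma \ref{prod}, \eqref{Q} and $\mom Q=0$ for the quadratic term, we get
\[
\|\cW\{\cS_2+\cA g+Q(h_1,h_2)\}\|_{\ell+1,B^{1/2}}\lesssim\epsilon+\|g\|_\cG+\|h_1\|_{\ell+1,B^{1/2}}\|h_2\|_{\ell+1,B^{1/2}} .
\]
Substitute the first equation of \eqref{sys} into the term $\cA g$. In view of \eqref{toX}, the system takes the form $Y=Y_0+\mathbb B(Y,Y)$, where $\|Y_0\|\lesssim\epsilon$ and $\mathbb B$ is bounded and bilinear. For small $\epsilon$, the contraction principle gives a solution $(g^{per},h^{per})$ of norm $O(\epsilon)$, unique in a ball of fixed radius. Its translate by $T$ is also a solution, so it is periodic. We put $f^{per}=g^{per}+h^{per}$.

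\emph{Uniqueness.}
Let $f$ solve \eqref{feq} on $\R$ with $\|f\|_\cX\le\delta_0$. By \eqref{e1}, the equation $g=\cR\cT\{\cS_1+Q(2f-g,g)\}$ has a solution with $\|g\|_\cG\lesssim\epsilon$. Then $h=f-g$ satisfies
\[
h=\cR\cT\{\cS_2+\cA f+Q(h,h)\}.
\]
Regard $f$ as given, and let $E=L^{3,\infty}\cap L^\infty$. By \eqref{A}, \eqref{Q} and \eqref{R1}, this equation has a solution of size $O(\epsilon+\delta_0)$ in $\|\cdot\|_{\ell+1,E}$. It has only one small solution in $\|\cdot\|_\ell$. Hence $\|h\|_{\ell+1,E}\lesssim\epsilon+\delta_0$.

By \eqref{emb}, $E\cdot E\subset B^{-1/2}$. So Proposition \ref{W}(a) applies to $q=\cS_2+\cA g+Q(h,h)$, and Lemma \ref{liou} gives $h=\cW q$. Thus $(g,h)$ solves \eqref{sys} and has norm $O(\epsilon+\delta_0^2)$. For small $\delta_0$ and $\epsilon_0$ it equals $(g^{per},h^{per})$.

\emph{Nonnegativity.}
Let $\cS\ge0$, $F=F^{per}$ and $f=f^{per}$. We have $\nu_F\ge(1-C\epsilon)\nu$ and $(D+\nu_F)F\ge-2Q^+(\mu+|f|,F_-)$. Integrate along characteristics and use Lemma \ref{asy}(i). There are fixed $\kappa,M_0>0$ such that
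\[
\jb v^\ell F_-\le\frac{1-\kappa+C\epsilon}{1-C\epsilon}\|F_-\|_\ell\qquad\text{for }|v|\ge M_0 .
\]
For $|v|\le M_0$ and small $\epsilon$ we have $F\ge\mu-C\epsilon>0$. Hence $F_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Uniqueness follows from \eqref{Q} and Gronwall's lemma. Put $\bar s=\max\{s,\frac12\}$ and $\alpha=(\bar s-s_0)/2\in[0,1)$. Choose $r\ge4$ with $B^{\bar s}\subset L^r$, take $m$ from Lemma \ref{bil}, and let $M$ be large. For small $\epsilon$, the preceding construction with these parameters gives the same $f^{per}=g^{per}+h^{per}$, by uniqueness. All perturbations below vanish for $t<0$.

Let $h_0=\one_{[0,1]}(t)e^{-\nu t}f_0(x-tv,v)$. The function
\[
h_1=(1-t)h_0+\cW\{h_0+(1-t)\cK h_0\}
\]
solves $(D+\nu-\cK)h_1=0$ for $t>0$, with initial value $f_0$. By Proposition \ref{W}(b),
\begin{equation}\label{h1}
\|\omega_{\alpha-d}h_1\|_{\ell+1,B^{\bar s-2d}}\lesssim\delta\qquad\text{for }d\in\Big\{0,\ \frac{\bar s-1/2}2,\ \frac{\bar s-s}2\Big\}.
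\end{equation}
All three values of $d$ lie in $[0,\min\{\alpha,\frac12\}]$. Let $\|\cdot\|_{\mathcal H}$ be the sum of the three norms in \eqref{h1}. It controls $\|\cdot\|_{\ell+1,B^{1/2}}$ and $\|\omega_\alpha\cdot\|_{(r)}$. We look for $\tilde f=\tilde g+\tilde h$, where
\begin{align*}
\tilde g&=\cR\cT\{Q(2f^{per}+\tilde g+2\tilde h,\tilde g)+2Q(\tilde h,g^{per})\},\\
\tilde h&=h_1+\cW\{\cA\tilde g+Q(2h^{per}+\tilde h,\tilde h)\}.
\end{align*}
The sum then solves \eqref{pert} with initial value $f_0$.

Let $y=\|\omega_\alpha\tilde g\|_\cG+\|\tilde h\|_{\mathcal H}$. By \eqref{R1} and Lemma \ref{bil}, the first right-hand side is $O((\epsilon+y)y)$ in the norm $\|\omega_\alpha\cdot\|_\cG$. For the second we use Proposition \ref{W}(a), Lemma \ref{prod} and $L^1\cap L^\infty\subset B^{\bar s-2}$. Its $\mathcal H$ norm is $O(\delta+\|\omega_\alpha\tilde g\|_\cG+(\epsilon+y)y)$. After substituting the first equation into $\cA\tilde g$, the system reads $Y=Y_0+\mathbb LY+\mathbb B(Y,Y)$, with $\|Y_0\|\lesssim\delta$, $\|\mathbb L\|\lesssim\epsilon$ and $\mathbb B$ bounded. So it has a solution with $y\lesssim\delta$.

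The third value of $d$ gives the stated decay for $\tilde h$. For $\tilde g$ we use $\alpha\ge(s-s_0)/2$, the embedding $L^2\cap L^\infty\subset B^s$, and
\[
\int|\omega_\alpha\tilde g|_{L^2}\,dv\le[\omega_\alpha\tilde g]_m^{1/2}\|\omega_\alpha\tilde g\|_\ell^{1/2}\Big(\int\nu^{-1}\jb v^{-m-\ell}dv\Big)^{1/2}\lesssim\delta .\qedhere
\]
\end{proof}

\section{Necessity of finite energy}\label{S6}

In this section $F=\mu+f\ge0$ and $\cS\ge0$ are as in Theorem \ref{T3}, and constants may depend on $A$. For large $R$ put
\begin{gather*}
\phi(x)=\jb{x/R}^{-4},\qquad V=R^{2/21},\qquad z(v)=\min\{1,R^{-2}|v|^{21}\},\qquad\zeta=1-z,\\
e(v)=|v|^2-5,\qquad\psi=e\zeta,\qquad\rho=\int|f|\,dv,\qquad\tilde\rho=\rho+\int\jb v^{23}f_-\,dv .
\end{gather*}
Then $\zeta$ is supported in $\{|v|\le V\}$, $|\nabla^i\phi|\lesssim R^{-i}\phi$ for $i=1,2$, and $\sup_t\|\rho\|_{L^{3,\infty}}\le\|f\|_\cX$.

\begin{lemma}\label{neg}
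We have $\frac1T\int_0^T\!\int\phi\tilde\rho\,dxdt\lesssim R^2\|f\|_\cX+1$.
\end{lemma}

\begin{proof}
First, $\int\phi\rho\,dx\lesssim\|\phi\|_{L^{3/2,1}}\|\rho\|_{L^{3,\infty}}\lesssim R^2\|f\|_\cX$. Since $F\ge\mu-f_-\ge0$, we have $Q^+(F,F)\ge\nu\mu-\cK^+f_-$. Where $f<0$, we also have $F\nu_F\le(\mu-f_-)\nu+\mu\nu_{|f|}$. As $\cS\ge0$, the chain rule along characteristics gives
\[
(D+\nu)f_-\le\cK^+f_-+\mu\nu_{|f|}.
\]
Multiply by $\jb v^{26}\phi$ and integrate over a period. All integrals converge because $f_-\le\mu$. By Lemma \ref{asy}(ii), $(\cK^+)^*\jb\cdot^{26}\le(1-c)\nu\jb v^{26}+C$. Hence
\[
\int_0^T\!\!\iint\phi\,\nu\jb v^{26}f_-\lesssim\int_0^T\!\!\int\phi\rho+R^{-1}\int_0^T\!\!\iint\phi\jb v^{27}f_- .
\]
In the last term, the region $\jb v^4\le cR$ is absorbed on the left if $c$ is small. The remaining region contributes $O(T)$, again because $f_-\le\mu$.
\end{proof}

\begin{lemma}\label{sign}
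There are $c,\rho_0>0$ such that, for large $R$ and wherever $\rho(t,x)\le\rho_0$,
\[
\int Q(F,F)\psi\,dv\ge c\int\nu z|f|\,dv-CR^{-2}\tilde\rho .
\]
\end{lemma}

\begin{proof}
Write $W=W_\psi=-W_{ez}$. Clearly
\begin{equation}\label{W1}
|W(v,u)|\lesssim R^{-2}\jb v^{23}\jb u^{23}.
\end{equation}
We first derive two lower bounds for $W$.

Let $|u|\le|v|$ and $y=|v|^2+|u|^2$, and view $z$ and $\zeta$ as functions of the modulus. Since $\zeta$ is nonincreasing, $|v'|^2\zeta(v')+|u'|^2\zeta(u')\ge y\zeta(\sqrt y)$. Hence
\[
W_{|\cdot|^2\zeta}\ge-\{yz(\sqrt y)-|v|^2z(v)\}\ge-Cz(v)|u|^2,
\]
because the derivative of $y\mapsto yz(\sqrt y)$ is $O(z(v))$ on $[|v|^2,2|v|^2]$. Also $|W_\zeta|=|W_z|\lesssim z(v)$. Thus
\begin{equation}\label{W2}
W(v,u)\ge-Cz(v)\jb u^2\qquad\text{for }|u|\le|v| .
\end{equation}
For $1\le|v|\le|u|$ we have $z(u)\le|u|^{21}z(v)$. By the symmetry of $W$, it follows that $W\ge-C_1z(v)\jb u^{23}$ for $|v|\ge1$ and all $u$. Define
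\[
w(u)=(4-|u|^2)\one_{|u|\le M_1}-C_1\jb u^{23}\one_{|u|>M_1}.
\]
Since $\int(4-|u|^2)\mu\,du=1$, we can fix $M_1$ so that $\int w\mu\,du\ge\frac12$. We claim that, for large $M_0$ and $R$,
\begin{equation}\label{W3}
W(v,u)\ge z(v)w(u)\qquad\text{for }|v|\ge M_0 .
\end{equation}
Only $|u|\le M_1$ needs checking. If $M_0\le|v|\le V$, we use $-CR^{-2}\le ez\le R^{-2}|\cdot|^{23}$ and Lemma \ref{asy}(ii) to get
\[
W\ge R^{-2}\big\{(|v|^2-5)|v|^{21}-C-(\Lambda(23)+o(1))|v|^{23}\big\}\ge4z(v).
\]
If $|v|>V$, then $\psi(v)=0$ and $-\psi(u)\ge5-|u|^2-CR^{-2}$. Moreover $\psi\ge-5\cdot\one_{|\cdot|\le3}$, and the set of $\sigma$ with $\min\{|v'|,|u'|\}\le3$ has measure $O(V^{-2})$. So $W\ge4-|u|^2$ for large $R$. This proves \eqref{W3}. After enlarging $M_0$, we also have $\int|v-u|^\gamma w\mu\,du\ge\nu(v)/4$ for $|v|\ge M_0$.

Now write $F=F_0+f_+$ with $F_0=\mu-f_-\in[0,\mu]$, and use \eqref{weak}. By \eqref{hold},
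\[
\int|v-u|^\gamma\jb u^2|f(u)|\,du\lesssim\rho^\theta\nu(v).
\]
Since $Q(\mu,\mu)=0$, \eqref{W1} gives $|\int Q(F_0,F_0)\psi|\lesssim R^{-2}\tilde\rho$. By \eqref{W2} and symmetry,
\[
\int Q(f_+,f_+)\psi\,dv\ge-C\rho^\theta\int\nu zf_+\,dv .
\]
For the mixed term we use \eqref{W1} when $|v|\le M_0$. Otherwise we use \eqref{W3} and $wF_0\ge w\mu-4f_-$. This gives
\[
2\int Q(f_+,F_0)\psi\,dv\ge\big(\tfrac14-C\rho^\theta\big)\int_{|v|\ge M_0}\nu zf_+\,dv-CR^{-2}\rho .
\]
Finally, $\int\nu zf_-+\int_{|v|\le M_0}\nu zf_+\lesssim R^{-2}\tilde\rho$. Adding these bounds and taking $\rho_0$ small proves the lemma.
\end{proof}

\begin{lemma}\label{corr}
There is a vector field $\beta(v)$ with $(\nu-\cK^*)\beta=ve$ and $|\beta|\lesssim\jb v^6$.
\end{lemma}

\begin{proof}
Since $ve\mu^{1/2}\perp\mathcal N$, \eqref{coer} and the Lax--Milgram lemma give $\beta\in L^2(\nu\mu\,dv)$ with $\cL(\mu^{1/2}\beta)=ve\mu^{1/2}$. This is the stated equation, which we write as
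\[
\beta=\nu^{-1}\cB^*\beta+\nu^{-1}(\cA^*\beta+ve).
\]
The last term is $O(\jb v^6)$. The kernel of $\mu^{-1/2}\cB\mu^{1/2}$ is symmetric. So Lemma \ref{split} with $w=\mu^{1/2}$ and Schur's test show that $\nu^{-1}\cB^*$ is a strict contraction on $L^2(\nu\mu\,dv)$. Thus $\beta$ is given by the Neumann series, which is $O(\jb v^6)$ by Lemma \ref{split} with $n'=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Integrating \eqref{feq} along characteristics gives $\cT\cS=f-\cT\{\cK f+Q(f,f)\}$. The first assertion follows from \eqref{Q}.

For \eqref{nec} we may assume that $\cS$ has finite mass over a period. We test the equation with $\Psi=\phi\psi+\zeta\beta\cdot\nabla\phi$. By periodicity,
\begin{equation}\label{bal}
\int_0^T\!\!\iint\cS\Psi=-\int_0^T\!\!\int J\,dxdt,\qquad J=\int\{f\,v\cdot\nabla_x\Psi+Q(F,F)\Psi\}\,dv .
\end{equation}
Note that $R^{-1}V^6\to0$. For large $R$ we thus have $-6\le\Psi\lesssim\jb v^2$ and $|v\cdot\nabla_x\Psi|\lesssim1$. Since $\ell>5$, \eqref{Q} gives $|J|\lesssim1$ everywhere. For each $t$, the set $\{\rho>\rho_0\}$ has measure $\lesssim\|f\|_\cX^3\lesssim\|f\|_\cX$. It remains to bound $J$ from below where $\rho\le\rho_0$.

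We write
\begin{gather*}
J=\phi\int Q(F,F)\psi\,dv+\int f\,\Xi\,dv+\nabla\phi\cdot\int Q(f,f)\zeta\beta\,dv,\\
\Xi=\nabla\phi\cdot\{v\psi-(\nu-\cK^*)(\zeta\beta)\}+\zeta\,v\cdot(\nabla^2\phi)\beta .
\end{gather*}
For $|v|>V$ the expression in braces is $O(\nu V^6)$. By Lemma \ref{corr} it also equals $-vez+(\nu-\cK^*)(z\beta)$, which is $O(\nu R^{-2}\jb v^{27})$. Hence
\[
|\Xi|\lesssim\phi\,\nu\,(z+R^{-2})(R^{-1}V^6+\jb v^{-1}).
\]
Given $\eta>0$, it follows that $|\Xi|\le\phi(\eta\nu z+C_\eta R^{-2})$ for large $R$.

By \eqref{weak}, the last term of $J$ is bounded in modulus by
\[
CR^{-1}\phi\int\min\{\jb v,V\}^6\,\nu_{|f|}\,|f|\,dv .
\]
For $|v|>V$ and large $R$, we have $R^{-1}V^6\nu_{|f|}\le\eta\nu z$, because $\nu_{|f|}\lesssim\nu$. For $|v|\le V$, Young's inequality gives
\[
R^{-1}\jb v^6\nu_{|f|}\le\eta R^{-2}\jb v^{18}+C_\eta R^{-1/2}\nu_{|f|}^{3/2},
\]
and there $R^{-2}\jb v^{18}\lesssim\nu z+R^{-2}$. Fix $\eta$ small. Lemma \ref{sign} absorbs all terms containing $\nu z$, and so
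\[
J\ge-C\phi\Big\{R^{-2}\tilde\rho+R^{-1/2}\int|f|\,\nu_{|f|}^{3/2}dv\Big\}\qquad\text{on }\{\rho\le\rho_0\}.
\]

Let $\Phi=|f|_{L^{3,\infty}}\in L^1_v\cap L^3_v$. Then $\nu_\Phi\in L^3+L^\infty$, so $\nu_\Phi^{3/2}\in L^2+L^\infty$. By H\"older's inequality in Lorentz spaces,
\[
\iint\phi|f|\,\nu_{|f|}^{3/2}\,dxdv\lesssim\|\phi\|_{L^{6,1}}\int\Phi\,\nu_\Phi^{3/2}dv\lesssim R^{1/2}\|f\|_\cX^{5/2}.
\]
Together with Lemma \ref{neg} and \eqref{bal}, this yields
\[
\frac1T\int_0^T\!\!\iint\cS\Psi\le C_A\big(\|f\|_\cX+R^{-2}\big).
\]
As $R\to\infty$, $\Psi\to|v|^2-5$ pointwise. Since $\Psi\ge-6$ and $\cS\ge0$ is integrable, Fatou's lemma gives \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $\int_0^\infty e^{-\nu\tau}\jb{x-\tau v}^{-4}d\tau\lesssim\jb v^{-1}$. So for $n>5$ and $\ell=6$, $\|\cS\|_{\cZ_1}\lesssim(1+T)\varepsilon$, and Theorem \ref{T1} applies.

For $3<n\le5$ the source has finite mass and infinite energy, which \eqref{nec} excludes. For $n\le3$ and $|v|\ge1$, keep only $\tau\le1/|v|$ in the definition of $\cT\cS$. Integrating over a period and over a large fixed ball in $x$ gives a quantity $\gtrsim\varepsilon|v|^{-n-1}$. Hence $\|\cT\cS\|_\ell=\infty$, which Theorem \ref{T3} also excludes.
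\end{proof}

\section{Appendix}

Here we prove the collision estimates. Lemma \ref{ker} is a form of Grad's kernel bound. The first inequality of Lemma \ref{asy} appears in \cite{Cao}, and for hard spheres constants of the type $\Lambda$ below appear in \cite{GMM}. We use Carleman's representation: with $r=|v-u|$,
\begin{equation}\label{carl}
\begin{gathered}
Q^+(f,g)(v)=\int_{\R^3}f(u)I_g(v,u)\,du,\\
I_g(v,u)=\frac4r\int_{y\perp v-u}g(v+y)(r^2+|y|^2)^{\frac{\gamma-1}2}\,\bb\Big(\frac{|y|^2-r^2}{|y|^2+r^2}\Big)dy .
\end{gathered}
\end{equation}

\begin{lemma}\label{ker}
Let $\gamma_0=\min\{\gamma,-2\}$. The kernel $k$ of $\cK$ and the symmetric kernel $K(v,u)=\mu^{-1/2}(v)k(v,u)\mu^{1/2}(u)$ of $K$ satisfy
\[
|k(v,u)|\lesssim1+r^{\gamma_0},\qquad|K(v,u)|\lesssim\jb v^{\gamma-1}r^{\gamma_0}e^{-cr^2}.
\]
\end{lemma}

\begin{proof}
We have $k=2I_\mu-\mu(v)r^\gamma$, and the second term satisfies both bounds. Let $v_\parallel=v\cdot(u-v)/r$, and let $v_\perp$ be the component of $v$ orthogonal to $u-v$. In \eqref{carl}, $|v+y|^2=v_\parallel^2+|v_\perp+y|^2$. Splitting the integral at $|y|=1$ gives
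\[
I_\mu\lesssim(r^{-1}+r^{\gamma_0})e^{-v_\parallel^2/2}\jb{v_\perp}^{\gamma-1}.
\]
This proves the first bound. The second follows because $\jb{v_\perp}\ge\jb v/\jb{v_\parallel}$ and
\[
e^{-v_\parallel^2/2}\mu^{1/2}(u)\mu^{-1/2}(v)=e^{-(v_\parallel^2+(v_\parallel+r)^2)/4}\le e^{-c(v_\parallel^2+r^2)} .\qedhere
\]
\end{proof}

For $n>0$ put
\[
\Lambda(n)=8\pi\int_0^1\tau^{n/2}\,\bb(2\tau-1)\,d\tau .
\]
This function is strictly decreasing. Since $\bb$ is even and normalized, $\Lambda(2)=1$.

\begin{lemma}\label{asy}
In the following, $o(1)$ refers to $|v|\to\infty$.
\begin{itemize}
\item[(i)] For $n>3$,
\[
Q^+(\jb\cdot^{-n},\jb\cdot^{-n})\lesssim\nu\jb v^{-n},\qquad\cK^+\jb\cdot^{-n}=(\Lambda(n-\gamma-3)+o(1))\nu\jb v^{-n}.
\]
\item[(ii)] For $n>0$, and uniformly for bounded $u$,
\[
\int_{\mathbb S^2}\bb\,(\jb{v'}^n+\jb{u'}^n)\,d\sigma=(\Lambda(n)+o(1))\jb v^n .
\]
Moreover $(\cK^+)^*\jb\cdot^n=(\Lambda(n)+o(1))\nu\jb v^n$ and $(\cK^+)^*\jb\cdot^2\le\nu\jb v^2+C\nu$.
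\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g=\jb\cdot^{-n}$ and $|v|\ge1$. The substitution $y=r\eta$ gives
\[
I_g=4r^\gamma\int_{\eta\perp v-u}\jb{v+r\eta}^{-n}\jb\eta^{\gamma-1}\,\bb(1-2\jb\eta^{-2})\,d\eta,\qquad\big||v+r\eta|-r\jb\eta\big|\le|u| .
\]
If $|u|\le|v|/4$, then $|v+r\eta|\ge\frac23r\jb\eta$, and so $I_g\lesssim|v|^{\gamma-n}$. For fixed $u$, dominated convergence and the substitution $\tau=\jb\eta^{-2}$ give
\[
|v|^{n-\gamma}I_g\to4\int_{\R^2}\jb\eta^{\gamma-1-n}\,\bb(1-2\jb\eta^{-2})\,d\eta=\tfrac12\Lambda(n-\gamma-3).
\]
Splitting \eqref{carl} at $|y|=1$ shows that $I_g\lesssim1+r^{\gamma_0}$ for all $u$. So the region $|u|>|v|/4$ contributes $O(e^{-c|v|^2})$ to $\cK^+g=2\int\mu(u)I_g\,du$. This proves the asymptotic formula.

Next consider $Q^+(g,g)$. By symmetry and the bound on $I_g$, collisions with $\min\{|v'|,|u'|\}\le|v|/4$ contribute $O(|v|^{\gamma-n})$. For the other collisions, and for all collisions when $|v|\le1$, we have $\jb{v'}\jb{u'}\gtrsim\jb v\jb u$, because $\max\{|v'|,|u'|\}\ge|u|/\sqrt2$. They contribute $O(g\nu_g)=O(\nu g)$.

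(ii) Put $\tau=\frac12\big(1+\sigma\cdot\frac{v-u}{|v-u|}\big)$. Then $|v'-u|^2=\tau r^2$, $|u'-u|^2=(1-\tau)r^2$, and the image of $d\sigma$ is $4\pi\,d\tau$. This gives the first formula. Next,
\[
(\cK^+)^*\psi(v)=\iint|v-u|^\gamma\,\bb\,\mu(u)\{\psi(v')+\psi(u')\}\,d\sigma du .
\]
The second formula follows from the first, since $\jb{v'},\jb{u'}\le\jb v\jb u$ and $\mu$ is Gaussian. The last bound follows from $\jb{v'}^2+\jb{u'}^2=\jb v^2+\jb u^2$.
\end{proof}

\end{document}
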